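\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hubs below the Erd\H{o}s--R\'enyi curve]{Hub structure and singularities in constrained graphs below the Erd\H{o}s--R\'enyi curve}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider large graphs with edge density $e<1/2$ and triangle density $e^3-\delta^3$. For every such $e$ we show that no entropy maximizer is bipodal when $\delta$ is small. This answers a question of Neeman, Radin and Sadun, and contradicts the conjectured phase diagram along the whole lower half of the Erd\H{o}s--R\'enyi curve. For $e$ near $0$ and near $1/2$ we compute the coefficient of $\delta^2$ in the entropy and show that the next term has order $\delta^{5/2}$. In these ranges a typical graph has a set of hubs of size $\delta^{3/2}$, attached to a slightly sparse set of size $\delta^{1/2}$. We also locate the boundary of the symmetric bipodal phase near $e=1/2$: it is a discontinuous transition at $\delta\sim(1-2e)^3/12$.
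\end{abstract}

\maketitle

\section{Introduction}

This article concerns the structure of large graphs with prescribed subgraph densities, and the singularities of their entropy. Aristoff and Zhu~\cite{AZ} solved this problem for directed graphs with constraints on edges and outward stars. They found bipodal structure and an analytic entropy, and noted that their method does not readily handle triangles. For undirected stars see Kenyon et al.~\cite{KRRSstar}. The most studied model is the undirected edge-triangle model of Radin and Sadun~\cite{RS1,RS2}, which is the one we treat.

Its parameters are the edge density $e$ and the triangle density $t$, and the entropy is singular along the {\em Erd\H{o}s--R\'enyi curve} $t=e^3$. Just above the curve, for $e\ne1/2$, typical graphs are bipodal~\cite{KRRSover}. They are also bipodal just below it for $e\ge1/2$, by Radin and Sadun~\cite{RS2} and Neeman, Radin and Sadun~\cite{NRStyp}. The remaining case, $e<1/2$ and $t$ just below $e^3$, has been open. Even the leading coefficient of the entropy was not known at any such $e$. The same gap appears in the moderate deviations of triangle counts~\cite{NRSmod}.

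Simulations~\cite{RRS,KRRSphases} led to the conjecture that a single {\em symmetric bipodal} phase fills the region $e<1/2$, $t<e^3$. This phase is known to exist near the line $e=1/2$~\cite{NRSsym} and near $t=0$~\cite{RSext}. Neeman, Radin and Sadun~\cite{NRSsym} showed that it does not reach the Erd\H{o}s--R\'enyi curve when $e<e_0=(3-\sqrt3)/6\approx0.2113$. They asked whether it does when $e_0<e<1/2$. DiCarlo and Sadun~\cite{DS} studied the region $e<e_0$ numerically. A related problem for sparse graphs, with no constraint on edges, is treated by Huang and Li~\cite{HL}.

We find that the answer is no for every $e<1/2$. There is a cheaper way to remove triangles: make a small set $X$ slightly sparse, and join a much smaller set of {\em hubs} to $X$ with probability $1-e$. The paths of length two through the hubs then end where edges are scarce. For $e$ near $0$ and near $1/2$ we prove that this mechanism is optimal and that every entropy maximizer uses it. We expect the same for the intermediate values of $e$, but there we determine the leading coefficient only within a factor $4^{1/3}$. Near $e=1/2$ we also find where the hubs appear, namely at
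\begin{equation*}
e^3-t\sim\frac{(1-2e)^9}{1728}.
\end{equation*}
The thinness of this layer may explain why simulations did not detect it.

Several ingredients have precedents. The closest is in~\cite{NRSmod}, where the Gaussian rate for an extreme eigenvalue is shown not to be sharp for Bernoulli matrices with the skewness that occurs here. Small podes joined with probability $1-e$ occur above the curve~\cite{KRRSover}. Vertices of large degree are separated from the rest in Lubetzky and Zhao~\cite{LZ}, and large entries of an eigenvector in Augeri et al.~\cite{AGH}.

In Section~\ref{MODEL} we define the model, and in Section~\ref{RESULTS} we give our main results. Section~\ref{SCALE} introduces a scale-free variational problem and a sharp inequality for it. All proofs are in Section~\ref{PROOFS}.

\section{Description of the model}\label{MODEL}

A {\em graphon} is a symmetric measurable function $g:[0,1]^2\to[0,1]$. Its edge density, triangle density and entropy are
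\begin{equation*}
e(g)=\int g,\qquad t(g)=\int g(x,y)g(y,z)g(z,x)\,dx\,dy\,dz,\qquad S(g)=\int S(g(x,y))\,dx\,dy,
\end{equation*}
where $S(u)=-u\log u-(1-u)\log(1-u)$. Let $Z_n^\epsilon(e,t)$ count the graphs on $n$ labeled vertices whose edge and triangle densities are within $\epsilon$ of $e$ and $t$. From the large deviations principle of Chatterjee and Varadhan~\cite{CV} one obtains~\cite{RS1}
\begin{equation*}
\psi(e,t):=\lim_{\epsilon\to0^+}\lim_{n\to\infty}\frac{2}{n^2}\log Z_n^\epsilon(e,t)=\max\{S(g):e(g)=e,\ t(g)=t\}.
\end{equation*}
We call the maximizing graphons {\em optimizers}. All but an exponentially small fraction of the constrained graphs are close to an optimizer in the cut metric. In that metric, graphons modulo relabeling form a compact space, $e(g)$ and $t(g)$ are continuous, and $S$ is upper semicontinuous~\cite{Lovasz,CV}.

A graphon is {\em bipodal} (resp.\ {\em tripodal}) if it is a step function for a partition of $[0,1]$ into two (resp.\ three) sets. Throughout,
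\begin{equation*}
0<e<\tfrac12,\qquad t=e^3-\delta^3,\qquad 0<\delta<e.
\end{equation*}
A {\em symmetric bipodal} graphon is one of the form $e-\delta f(x)f(y)$ with $f=\pm1$ and $\int f=0$. It has densities $(e,t)$ and entropy
\begin{equation*}
\psi_{sym}(e,t)=\tfrac12S(e+\delta)+\tfrac12S(e-\delta).
\end{equation*}

We identify kernels with integral operators. We write $\|\cdot\|$ for the $L^2$ norm of a function or kernel, $|X|$ for the measure of a set, $M_y=M(\cdot,y)$, and $(f\otimes h)(x,y)=f(x)h(y)$. The notation $a\asymp b$ means that $a/b$ lies between two positive constants.

\section{Results}\label{RESULTS}

We use two known results on the symmetric bipodal phase.

\begin{theorem}[Neeman, Radin and Sadun~\cite{NRSsym}]\label{NRS}
On some open set containing the segment $\{1/2\}\times(0,1/8)$, every optimizer is symmetric bipodal.
\end{theorem}

\begin{theorem}[Radin and Sadun~\cite{RSext}]\label{RS}
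For each $e<1/2$ and all sufficiently small $t$, every optimizer is symmetric bipodal.
\end{theorem}

Define
\begin{equation*}
\eta=1-2e,\qquad C_0=\frac1{2e(1-e)},\qquad C_1=\frac1\eta\log\frac{1-e}e,\qquad r=\frac{C_0}{C_1}-1.
\end{equation*}
Then $r>0$, by~\eqref{cmin} below, and hence
\begin{equation*}
C(e):=\big(C_1^2(3C_0-2C_1)\big)^{1/3}=C_1(1+3r)^{1/3}<C_0.
\end{equation*}
For comparison, $\psi_{sym}=S(e)-C_0\delta^2+O(\delta^4)$. Our first result holds at all edge densities below $1/2$.

\begin{theorem}\label{alle}
For every $e\in(0,1/2)$ the limit
\begin{equation*}
\Gamma(e)=\lim_{\delta\to0^+}\frac{S(e)-\psi(e,e^3-\delta^3)}{\delta^2}
\end{equation*}
exists, and $4^{-1/3}C(e)\le\Gamma(e)\le C(e)$. For all sufficiently small $\delta$, no optimizer is bipodal. Moreover, $t\mapsto\psi(e,t)$ is not analytic on $(0,e^3)$.
\end{theorem}

So every vertical segment below the curve with $e<1/2$ contains a phase transition. Our next result identifies the entropy and the optimizers at both ends of the range of $e$.

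\begin{theorem}\label{sharp}
There is $e_1>0$ such that the following holds for each fixed $e\in(0,e_1)\cup(\frac12-e_1,\frac12)$, as $\delta\to0^+$.

(i) We have $\Gamma(e)=C(e)$. More precisely,
\begin{equation*}
S(e)-C(e)\delta^2-\psi(e,e^3-\delta^3)\asymp\delta^{5/2}.
\end{equation*}

(ii) Let $\sigma=(1+3r)^{-1/3}\delta$. For every optimizer $g$ there are disjoint sets $X,Y$ with
\begin{equation*}
|X|\asymp\delta^{1/2},\qquad|Y|\asymp\delta^{3/2},\qquad\eta^2|X||Y|=(r+o(1))\sigma^2,
\end{equation*}
such that $\|g-g_{X,Y}\|=O(\delta^{5/4})$, where
\begin{equation*}
g_{X,Y}=\begin{cases}e-\sigma/|X|&\text{on }X\times X,\\ 1-e&\text{on }(X\times Y)\cup(Y\times X),\\ e&\text{elsewhere.}\end{cases}
\end{equation*}
\end{theorem}

The blocks $X\times X$ and $X\times Y$ each contribute order $\delta$ to $\|g_{X,Y}-e\|$, so the error in (ii) is small compared with both. We do not claim that the optimizers are exactly tripodal. The fractional exponents have no counterpart for $e>1/2$, where the parameters of the optimizer have expansions in integer powers of $\delta$~\cite{NRStyp}.

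Our last main result locates the boundary of the symmetric bipodal phase.

\begin{theorem}\label{transition}
Fix $\delta_0\in(0,1/2)$. For $e<1/2$ close enough to $1/2$ there is a number
\begin{equation*}
\delta_c(e)=\Big(\frac1{12}+o(1)\Big)\eta^3\qquad(\eta\to0^+)
\end{equation*}
with the following properties.

(i) If $\delta_c<\delta\le\delta_0$, every optimizer is symmetric bipodal.

(ii) At $\delta=\delta_c$, some optimizer is not symmetric bipodal. Thus the transition is discontinuous.

(iii) Given $\epsilon>0$, if $\eta$ is small enough then $\psi>\psi_{sym}$ for all $0<\delta\le(\frac1{12}-\epsilon)\eta^3$. If $\delta=\xi\eta^3$ with $\xi>0$ fixed, then
\begin{equation}\label{scaling}
\lim_{\eta\to0^+}\frac{\psi-\psi_{sym}}{\delta^2\eta^4}=\frac89\max_{z\ge0}\left[\frac{z^2}{(1+z)^2}-3\xi z\right].
\end{equation}
\end{theorem}

The right side of~\eqref{scaling} has a corner at $\xi=1/12$, where the maximizing $z$ jumps from $1$ to $0$.

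\section{A scale-free problem}\label{SCALE}

Let $D(u)=u\log\frac ue+(1-u)\log\frac{1-u}{1-e}$. For $m\in[e-1,e]$ put
\begin{equation*}
c(m)=\frac{D(e-m)}{C_1m^2}=\frac1{C_1}\int_0^1\frac{(1-s)\,ds}{(e-sm)(1-e+sm)}.
\end{equation*}
The second derivative of $1/(u(1-u))$ is at least $32$, so $c''\ge8/(3C_1)$. Direct computation gives
\begin{equation*}
c(-\eta)=1,\qquad c'(-\eta)=0,\qquad c(0)=1+r,\qquad c'(0)=\frac{(1+r)\eta}{3e(1-e)}.
\end{equation*}
Thus $c$ is increasing on $[-\eta,e]$, and
\begin{align}
c(m)&\ge1+\frac4{3C_1}(m+\eta)^2,\label{cmin}\\
c(m)&\ge1+r+c'(0)m+\frac4{3C_1}m^2.\label{ctan}
\end{align}
The bound $c\ge1$ goes back to Hoeffding~\cite{Hoeffding}.

Call $M$ {\em admissible} if it is a symmetric kernel with values in $[e-1,e]$, defined on an interval of any finite length. Set
\begin{equation*}
I(M)=\int c(M(x,y))M(x,y)^2\,dx\,dy,\qquad T(M)=\tr M^3.
\end{equation*}
Powers are operator powers inside a trace, and pointwise powers inside an integral. If $g$ has densities $(e,e^3-\delta^3)$, then $M=e-g$ satisfies $\int M=0$ and
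\begin{equation}\label{basic}
S(e)-S(g)=C_1I(M),\qquad\delta^3=T(M)-3e\|M1\|^2.
\end{equation}
Stretching the interval by a factor $s$ multiplies $I$ by $s^2$ and $T$ by $s^3$.

\begin{theorem}\label{var}
For every $e\in(0,1/2)$ the limit $\Gamma(e)$ exists, and
\begin{equation*}
\Gamma(e)=C_1\inf\{I(M)/T(M)^{2/3}:M\text{ admissible},\ T(M)>0\}.
\end{equation*}
\end{theorem}

If the sparse block has norm $a$ and the hub block has norm $b$, the mechanism of the introduction gives $I\approx(1+r)a^2+2b^2$ and $T=a^3+3ab^2$. The constant $C(e)$ comes from the identity
\begin{equation}\label{amgm}
\big((1+r)a^2+2b^2\big)^3-(1+3r)(a^3+3ab^2)^2=(b^2-ra^2)^2\big((3+r)a^2+8b^2\big).
\end{equation}
The next theorem says that, for $e$ near $0$ or $1/2$, no kernel does better.

\begin{theorem}\label{ineq}
There is $e_1>0$ such that the following holds for $e\in(0,e_1)\cup(\frac12-e_1,\frac12)$. Let $M$ be admissible with $I(M)=1+3r$, and put $\zeta=I(M)-T(M)$. Then $\zeta\ge0$. If $\zeta$ is small enough, there are disjoint sets $X,Y$ with
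\begin{gather*}
\big\|M-|X|^{-1}1_{X\times X}+\eta(1_{X\times Y}+1_{Y\times X})\big\|^2=O(\zeta),\\
\eta^2|X||Y|=r+O(\sqrt\zeta),\qquad|X|^{-1}=O(\zeta).
\end{gather*}
The threshold for $\zeta$ and the implied constants depend only on $e$.
\end{theorem}

\section{Proofs}\label{PROOFS}

We first prove the two theorems of Section~\ref{SCALE}, and then those of Section~\ref{RESULTS}.

\begin{proof}[Proof of Theorem~\ref{var}]
The lower bound follows from~\eqref{basic}, since $T(M)\ge\delta^3$. For the upper bound take an admissible $M$ with $T(M)>0$. We may rescale it to $[0,1]$. After multiplying by a constant close to $1$, we may also assume that its values lie in a compact subset of $(e-1,e)$.

Let $M^s(x,y)=M(x/s,y/s)$ on $[0,s]^2$, extended by zero to $[0,1]^2$. Let $\Pi$ be the projection onto functions of mean zero. Then $\Pi M^s\Pi-M^s$ is $O(s)$ in the supremum norm and $O(s^{3/2})$ in $L^2$. So for small $s$ the kernel $\Pi M^s\Pi$ is admissible and annihilates constants, and
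\begin{equation*}
I(\Pi M^s\Pi)=s^2(I(M)+o(1)),\qquad T(\Pi M^s\Pi)=s^3(T(M)+o(1)).
\end{equation*}
The last quantity is continuous in $s$, so it takes every small value $\delta^3$. Now apply~\eqref{basic} to $g=e-\Pi M^s\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ineq}]
Write $I=1+3r$ and $T=T(M)$. We may assume $\zeta\le r^2$.

{\em Reduction.} We will split the interval into a set $L$ of light vertices and a set $H$ of heavy vertices. We will find a kernel $B$ on $L\times H$, with $b=\|B\|$, and numbers $a,Z_1,Z_2\ge0$ such that
\begin{align}
I&\ge(1+r)a^2+2b^2+Z_1,\label{goalI}\\
T&\le a^3+3ab^2+\tfrac12(Z_1-Z_2).\label{goalT}
\end{align}
Put $I_0=(1+r)a^2+2b^2$ and $Z=Z_1+Z_2$. By~\eqref{amgm} and~\eqref{goalI},
\begin{equation}\label{chain}
a^3+3ab^2\le I_0^{3/2}I^{-1/2}\le I_0\le I-Z_1.
\end{equation}
With~\eqref{goalT} this gives $Z\le2\zeta$, so $\zeta\ge0$. It follows that $a^3+3ab^2\ge I-2\zeta$. For small $\zeta$, \eqref{chain} and~\eqref{amgm} then give $I_0=I-O(\zeta)$ and $(b^2-ra^2)^2=O(\zeta)$, that is,
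\begin{equation}\label{ab}
a=1+O(\sqrt\zeta),\qquad b^2=r+O(\sqrt\zeta).
\end{equation}
For small $\zeta$ we will also find a unit vector $\phi$ on $L$ such that, with $\tau(y)=\ip{B_y}{\phi}$,
\begin{equation}\label{stab}
\begin{split}
&\|M-\phi\otimes\phi-B-B^T\|^2+\|B-\phi\otimes\tau\|^2\\
&\qquad+\int B^2(B+\eta)^2+\Big(\int_H\|B_y\|\,dy\Big)^2=O(\zeta).
\end{split}
\end{equation}

{\em The case of $e$ near $1/2$.} As $\eta\to0$ we have $C_1\to2$, $r\sim\frac23\eta^2$ and $c'(0)\sim\frac43\eta$. We take a large absolute constant $K$, and then $\eta$ small in terms of $K$. Until~\eqref{goalT} is proved, implied constants depend on neither $K$ nor $\eta$.

Let $\lambda$ be the largest eigenvalue of $M$, with unit eigenvector $f$. Since $\|M\|^2\le I$ and $T\le\lambda\|M\|^2$, we have $\lambda\ge1-r^2$ and $\|M-\lambda f\otimes f\|^2=O(r)$. Let
\begin{equation*}
H=\{y:\|M_y\|>K\},
\end{equation*}
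let $L$ be its complement, and let $A,B,A'$ be the blocks of $M$ on $L\times L$, $L\times H$, $H\times H$. Since $|M|\le1$, we have $\|A'\|\le|H|\le2K^{-2}$. Comparison with $\lambda f\otimes f$ gives $\|f1_H\|^2=O(K^{-2})$ and $b=O(K^{-1})$. It also shows that the largest eigenvalue $a$ of $A$ is $1+O(K^{-2})$. Let $\phi$ be a unit eigenvector for $a$, and let $E=A-a\phi\otimes\phi$. Then
\begin{equation*}
\|E\|=O(K^{-1}),\qquad|\phi(x)|\le\|M_x\|/a\le2K.
\end{equation*}

For $|s|\le8K^2$ and $m\in[e-1,e]$ we claim that
\begin{equation}\label{point}
c(m)m^2\ge(1+r)(2sm-s^2)+\tfrac12(m-s)^2+c'(0)s^3.
\end{equation}
By~\eqref{ctan} it suffices to show $c'(0)(s^3-m^3)\le\frac12(m^4+u^2)$, where $u=s-m$. This holds for small $\eta$, because $s^3-m^3=3m^2u+(3m+u)u^2$. Integrate~\eqref{point} over $L\times L$ with $s=a\phi\otimes\phi$, and use $c\ge1$ on $H\times H$. We obtain~\eqref{goalI} with
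\begin{equation*}
Z_1=\tfrac12\|E\|^2+c'(0)a^3\mu^2+2\int(c(B)-1)B^2+\|A'\|^2,\qquad\mu=\int_L\phi^3.
\end{equation*}

Put $B^\perp=B-\phi\otimes\tau$, $Z_2=\|B^\perp\|^2$ and $\Sigma=\int_H\|M_y\|\,dy$. Expanding in blocks,
\begin{equation*}
T=\tr A^3+3\int_H\ip{B_y}{AB_y}\,dy+\int_{H\times H}A'(y,y')\big(3\ip{B_y}{B_{y'}}+\ip{A'_y}{A'_{y'}}\big).
\end{equation*}
Since $E\phi=0$, we have $\ip{B_y}{AB_y}\le a\|B_y\|^2-\frac12\|B_y^\perp\|^2$. Hence
\begin{equation}\label{Tbound}
T\le a^3+3ab^2-Z_2+\|E\|^3+3\Sigma^2.
\end{equation}
For large $K$ we have $\|E\|^3\le Z/4$. So~\eqref{goalT} will follow from $3\Sigma^2\le Z/4$.

We first show that $h:=\int_H\|M_y\|^2\,dy=b^2+\|A'\|^2$ and $Z$ are small. Keeping the right side of~\eqref{amgm} improves the bound~\eqref{chain} by $\theta(b^2-ra^2)^2$, with an absolute $\theta>0$. Also $\Sigma\le h/K$. So~\eqref{Tbound} gives
\begin{equation*}
\tfrac34Z+\theta(b^2-ra^2)^2\le r^2+3h^2/K^2.
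\end{equation*}
Since $h^2=O\big((b^2-ra^2)^2+r^2+Z\big)$, for large $K$ we conclude that
\begin{equation}\label{apriori}
Z=O(\eta^4),\qquad h=O(\eta^2).
\end{equation}

Next we show that a heavy row which contributes little to $Z$ must have a very large norm. For $y\in H$ define $d_y$ by
\begin{equation*}
d_y\|M_y\|^2=\int_L(c(B_y)-1)B_y^2+\|B_y^\perp\|^2+\|A'_y\|^2,
\end{equation*}
so that $\int_Hd_y\|M_y\|^2\,dy\le Z$. We claim that
\begin{equation}\label{row}
\frac1{\|M_y\|}=O\Big(\frac{|\mu|}\eta+\frac{Kd_y}\eta+\frac{d_y}{K\eta^2}\Big).
\end{equation}
Let $\theta'$ be a small absolute constant. If $d_y\ge\theta'\eta^2$, the claim follows from $\|M_y\|>K$. Otherwise $\tau(y)^2\ge\frac12\|M_y\|^2$. For $|m|\le1$ and real $s$,
\begin{equation*}
s^2\min\{(s+\eta)^2,1\}=O\big(m^2(m+\eta)^2+(m-s)^2\big).
\end{equation*}
Indeed, $|s(s+\eta)|\le|m(m+\eta)|+4|m-s|$ if $|s|\le2$, and $|s|\le2|m-s|$ otherwise. Take $s=\tau(y)\phi(x)$ and $m=B(x,y)$, integrate in $x$, and use~\eqref{cmin}. This gives
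\begin{equation*}
\int_L\phi^2\min\{(\tau(y)\phi+\eta)^2,1\}=O(d_y).
\end{equation*}
Let $G=\{x\in L:|\tau(y)\phi(x)+\eta|\le1\}$. Then $\int_{L\setminus G}\phi^2=O(d_y)$, and by Cauchy--Schwarz $\int_G\phi^2(\tau(y)\phi+\eta)=O(\sqrt{d_y})$. For small $\theta'$ it follows that
\begin{equation*}
\frac\eta2\le|\tau(y)|\,\Big|\int_G\phi^3\Big|\le\|M_y\|\big(|\mu|+O(Kd_y)\big),
\end{equation*}
which proves~\eqref{row}.

Multiply~\eqref{row} by $\|M_y\|^2$, integrate over $H$, and square. By~\eqref{apriori} and $\eta\mu^2=O(Z)$,
\begin{equation*}
\Sigma^2=O\Big(\frac{h^2\mu^2}{\eta^2}+\frac{K^2Z^2}{\eta^2}+\frac{Z^2}{K^2\eta^4}\Big)=O\big(\eta+K^2\eta^2+K^{-2}\big)Z.
\end{equation*}
Thus $3\Sigma^2\le Z/4$ for large $K$ and small $\eta$, and~\eqref{goalT} holds. Finally, \eqref{stab} follows from $Z\le2\zeta$, \eqref{ab} and~\eqref{cmin}.

{\em The case of $e$ near $0$.} Here $o(1)$ refers to $e\to0$, and implied constants are absolute until~\eqref{goalT} is proved. We have $r\to\infty$, $r\le1/e$ and $c'(0)\ge r/(4e)$. Let $z_0=10^{-4}$. Since $c(-z_0)\to1/z_0$, we may assume that $c\ge5000$ on $[-z_0,0]$.

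Write $M=N-P-R$, where $N,P,R\ge0$ are supported on $\{M>0\}$, $\{M<-z_0\}$ and $\{-z_0\le M<0\}$, respectively. Then $N\le e$, $\|N\|^2\le3$ and $\|P+R\|^2\le4r$. Discarding negative terms,
\begin{equation}\label{drop}
T\le\tr N^3+3\int\ip{P_x+R_x}{N(P_x+R_x)}\,dx.
\end{equation}
This time let
\begin{equation*}
H=\{y:\ip{P_y}{NP_y}>\tfrac1{100}\|P_y\|^2\},\qquad\Theta=\int N^3,
\end{equation*}
and let $L$ be the complement of $H$. The support $U$ of $P_y$ has measure at most $\|P_y\|^2/z_0^2$. By H\"older's inequality,
\begin{equation*}
\ip{P_y}{NP_y}\le\int_{U\times U}N\le\min\{e|U|^2,\ \Theta^{1/3}|U|^{4/3}\}.
\end{equation*}
So $\|P_y\|^{-2}=O(\min\{e,\Theta\})$ for $y\in H$. Since $\|P\|^2\le4r$, we get
\begin{equation}\label{Hsmall}
|H|=O(er),\qquad\Sigma:=\int_H\|P_y\|\,dy=O(r\sqrt\Theta).
\end{equation}

Let $A$ be the restriction of $N$ to $L\times L$, with $a=\|A\|\le2$, and let $N'=N-A$. Let $B$ be the restriction of $-P$ to $L\times H$, and $P'$ the restriction of $P$ to $(L\times L)\cup(H\times H)$. By~\eqref{cmin} and~\eqref{ctan}, inequality~\eqref{goalI} holds with
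\begin{equation*}
Z_1=r\|N'\|^2+\frac{r\Theta}{4e}+\|P'\|^2+5000\|R\|^2+2\int(c(B)-1)B^2.
\end{equation*}
We have $\tr N^3\le\|N\|^3\le a^3+3\|N'\|^2=a^3+o(Z_1)$. The integral in~\eqref{drop} is the sum of the following five parts.

(a) The terms containing both $N'$ and $R$ contribute at most
\begin{equation*}
2\|N'\|\|P+R\|\|R\|\le4\sqrt r\,\|N'\|\|R\|\le0.03Z_1.
\end{equation*}

(b) For $x\in H$ let $u_x=(P_x+R_x)1_L$, and define
\begin{equation*}
Z_2=\int_H\big(a\|u_x\|^2-\ip{u_x}{Au_x}\big)\,dx\ge0.
\end{equation*}
The terms with $x\in H$ containing $A$ contribute at most $ab^2+2\|R\|^2-Z_2$.

(c) For $x\in H$ we have $P'_x\le1_H$. As $N'$ vanishes on $L\times L$,
\begin{equation*}
\ip{P_x}{N'P_x}\le2\ip{P'_x}{N'P_x}\le2|H|^{1/2}\|N'\|\|P_x\|.
\end{equation*}
By~\eqref{Hsmall}, the integral over $H$ is $O(e\sqrt r)Z_1=o(Z_1)$.

(d) The terms with $x\in L$ containing both $A$ and $R$ contribute at most
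\begin{equation*}
4\|P'\|\|R\|+2\|R\|^2\le0.03Z_1+2\|R\|^2.
\end{equation*}

(e) It remains to bound $\ip{P_x}{NP_x}$ for $x\in L$, where $P_x=P'_x+P_x1_H$. If $\|P'_x\|^2\ge|H|$, then $\|P_x\|^2\le2\|P'_x\|^2$, and the definition of $H$ gives the bound $0.02\|P'_x\|^2$. Otherwise we use $N\le e$ and $\int P'_x\le\|P'_x\|^2/z_0$ to get
\begin{equation*}
\ip{P_x}{NP_x}\le2e\Big(\int_HP_x\Big)^2+\frac{2e|H|}{z_0^2}\|P'_x\|^2.
\end{equation*}
By Minkowski's inequality, $\int_L(\int_HP_x)^2\,dx\le\Sigma^2$. By~\eqref{Hsmall}, $e\Sigma^2=O(e^2r)Z_1$. So this part is at most $(0.02+o(1))Z_1$.

Adding the five parts, the integral in~\eqref{drop} is at most $ab^2-Z_2+0.1Z_1$ for small $e$. This proves~\eqref{goalT}.

Now fix $e$ and let $\zeta$ be small. Let $\lambda$ be the largest eigenvalue of $A$, with unit eigenvector $\phi$. Since $Z_2\ge(a-\lambda)b^2$, \eqref{ab} gives $\|A-\lambda\phi\otimes\phi\|^2=a^2-\lambda^2=O(\zeta)$. Consequently $Z_2\ge\frac12\int_H\|u_x-\ip{u_x}\phi\phi\|^2\,dx$. Together with $Z\le2\zeta$, \eqref{cmin} and~\eqref{Hsmall}, this proves~\eqref{stab}.

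{\em Construction of $X$ and $Y$.} This step is common to both cases. Let $F=\{B\le-\eta/2\}$. Pointwise, $|B+\eta1_F|\le2|B(B+\eta)|/\eta$. So~\eqref{stab} gives
\begin{equation}\label{F}
\|\phi\otimes\tau+\eta1_F\|^2=O(\zeta).
\end{equation}
Since $\|\tau\|^2\ge r/2$, there is $y$ with $\tau(y)\ne0$ such that the section $X=\{x:(x,y)\in F\}$ satisfies $\|\tau(y)\phi+\eta1_X\|^2=O(\zeta)\tau(y)^2$. After possibly changing the signs of $\phi$ and $\tau$, we get $\|\phi-|X|^{-1/2}1_X\|^2=O(\zeta)$. So we may replace $\phi$ by $|X|^{-1/2}1_X$ in~\eqref{stab} and~\eqref{F}, keeping $\tau$.

Rounding $\phi\otimes\tau$ to the nearest point of $\{0,-\eta\}$ now produces $-\eta1_{X\times Y}$ for some $Y\subset H$. The rounding error is at most the error in~\eqref{F}. Hence $\|B+\eta1_{X\times Y}\|^2=O(\zeta)$, which gives the first two estimates of the theorem. By Chebyshev's inequality, $\|B_y\|\ge\frac12\eta|X|^{1/2}$ on at least half of $Y$. Thus
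\begin{equation*}
\int_H\|B_y\|\,dy\ge\frac\eta4|Y||X|^{1/2}\ge\frac r{8\eta}|X|^{-1/2},
\end{equation*}
and~\eqref{stab} gives $|X|^{-1}=O(\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alle}]
{\em A tripodal family.} Take parameters $\gamma\in(0,1/2)$ and $\rho,\tau>0$. Let $Y$ be a set of measure $\rho\delta^2/\tau^2$, and let $X$ occupy a fraction $\gamma$ of its complement. Let $f=0$ on $Y$, and
\begin{equation*}
\sqrt{1-|Y|}\,f=\sqrt{\frac{1-\gamma}\gamma}\ \text{ on }X,\qquad
\sqrt{1-|Y|}\,f=-\sqrt{\frac\gamma{1-\gamma}}\ \text{ off }X\cup Y.
\end{equation*}
Then $\int f=0$ and $\|f\|=1$. Define
\begin{equation}\label{family}
M=\alpha\delta\,f\otimes f-\tau(f\otimes1_Y+1_Y\otimes f),
\end{equation}
where $\alpha>0$ solves
\begin{equation}\label{alpha}
\alpha^3+3\alpha\rho=1+3e\rho^2\delta/\tau^2.
\end{equation}
We have $\int M=0$, $T(M)=(\alpha^3+3\alpha\rho)\delta^3$ and $\|M1\|^2=\rho^2\delta^4/\tau^2$. So whenever $M$ is admissible, $e-M$ is a tripodal graphon with densities exactly $(e,e^3-\delta^3)$. Moreover,
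\begin{equation}\label{cost}
\frac{I(M)}{\delta^2}=\alpha^2\int(f\otimes f)^2c(\alpha\delta f\otimes f)+2\rho\int f^2c(-\tau f).
\end{equation}

{\em Bounds on $\Gamma$.} Choose
\begin{equation*}
\gamma=\sqrt\delta,\qquad\tau=\eta\sqrt{\gamma/(1-\gamma)},\qquad\rho=r(1+3r)^{-2/3}.
\end{equation*}
Then $\alpha=(1+3r)^{-1/3}+O(\sqrt\delta)$, and $\alpha\delta f\otimes f=O(\sqrt\delta)$ pointwise. Also $\tau f=\eta+O(\delta^{3/2})$ on $X$, and $\tau f=O(\sqrt\delta)$ elsewhere. So $M$ is admissible for small $\delta$. Since $\int_Xf^2=1-\sqrt\delta$, the right side of~\eqref{cost} is $(1+3r)^{1/3}+O(\sqrt\delta)$. Therefore
\begin{equation}\label{upper}
S(e)-\psi(e,e^3-\delta^3)\le C(e)\delta^2+O(\delta^{5/2}),
\end{equation}
and $\Gamma\le C(e)$.

For an admissible $M$, let $a$ and $b$ be the norms of its pointwise positive and negative parts. Then $T\le a^3+3ab^2$ and $2I\ge(2+2r)a^2+2b^2$. If $T>0$, identity~\eqref{amgm} with $1+2r$ in place of $r$ gives $8I^3\ge(4+6r)T^2$. By Theorem~\ref{var}, $\Gamma\ge4^{-1/3}C(e)$.

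{\em Optimizers are not bipodal.} Suppose there are bipodal optimizers $e-M$ along a sequence $\delta\to0$. As $\int M=0$, we can write
\begin{equation*}
M=a\,f\otimes f+G,\qquad G=d\,(f\otimes1+1\otimes f),
\end{equation*}
where $a,d$ are real and $f$ is a two-valued unit vector of mean zero. By~\eqref{upper}, $a^2+2d^2=\|M\|^2=O(\delta^2)$. By~\eqref{basic}, $\delta^3=a^3-3(e-a)d^2$. Hence $a\ge\delta$ and $\|G\|^2=O(\delta^3)$.

The two values of $f$ have product $-1$, so $af\otimes f\ge-a$. Fix $\epsilon\in(0,\eta)$. Once $a<\epsilon/2$, we have $|M|\le2|G|$ wherever $M<-\epsilon$. It follows that $I(M)\ge c(-\epsilon)(\delta^2-O(\delta^3))$. Letting $\delta\to0$ and then $\epsilon\to0$ gives $\Gamma\ge C_0$, a contradiction.

{\em Failure of analyticity.} The function $\psi_{sym}(e,\cdot)$ is analytic on $(0,e^3)$. It agrees with $\psi(e,\cdot)$ near $0$, by Theorem~\ref{RS}, but not near $e^3$. So $\psi(e,\cdot)$ is not analytic on $(0,e^3)$.
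\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $g=e-M$ be an optimizer. Define $s>0$ and $\omega$ by
\begin{equation*}
I(M)=(1+3r)s^2,\qquad(1+3r)s^3=(1+\omega)\delta^3.
\end{equation*}
Then $S(e)-\psi=C(e)(1+\omega)^{2/3}\delta^2$, so $\omega\le O(\sqrt\delta)$ by~\eqref{upper}. Apply Theorem~\ref{ineq} to the kernel $M(sx,sy)$ on $[0,1/s]$. By~\eqref{basic},
\begin{equation*}
\omega\delta^3=s^3\zeta+3e\|M1\|^2.
\end{equation*}
Thus $\omega\ge0$, $\zeta=O(\omega)$ and $\|M1\|^2=O(\omega\delta^3)$. Scaling back, we find disjoint $X,Y\subset[0,1]$ such that $M'=s|X|^{-1}1_{X\times X}-\eta(1_{X\times Y}+1_{Y\times X})$ satisfies
\begin{equation*}
\|M-M'\|^2=O(\omega\delta^2),\qquad\eta^2|X||Y|=(r+o(1))s^2,\qquad\delta/|X|=O(\omega).
\end{equation*}
In particular $|Y|=o(s)$, so $M'1=s-\eta|Y|\ge s/2$ on $X$. On the other hand,
\begin{equation*}
\|M'1\|\le\|M1\|+\|M-M'\|=O(\sqrt\omega\,\delta).
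\end{equation*}
Hence $|X|=O(\omega)$. Together with $\delta/|X|=O(\omega)$ and $\omega=O(\sqrt\delta)$, this forces $\omega\asymp|X|\asymp\sqrt\delta$. Since $s=\sigma+O(\delta^{3/2})$, both parts follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transition}]
We use the normalized cost
\begin{equation*}
J(m)=\frac{D(e-m)}{C_0}=\sum_{j\ge2}d_jm^j,\qquad d_j=\frac{e^{1-j}+(-1)^j(1-e)^{1-j}}{C_0\,j(j-1)}\ge0,
\end{equation*}
where the series converges for $|m|<e$. Here $d_2=1$. As $\eta\to0$ we have $d_3\sim\frac43\eta$ and $d_4\to\frac23$, and $d_j=O(3^j\eta)$ for odd $j$.

{\em Lower bound on $\psi$.} Let $\xi=\delta/\eta^3$ be bounded. In the family~\eqref{family}, fix $\gamma$ and put
\begin{equation*}
\mu=\frac{1-2\gamma}{\sqrt{\gamma(1-\gamma)}},\qquad\tau=\frac{\eta\mu}{1+\mu^2},\qquad\rho=\frac23\,\frac{\eta^2\mu^2}{1+\mu^2}.
\end{equation*}
Every $\mu>0$ arises in this way, and $M$ is admissible for small $\eta$. We have $\int f^3=\mu+O(\delta^2)$ and $\int f^4=1+\mu^2+O(\delta^2)$. Equation~\eqref{alpha} gives $\alpha=1-\rho+O(\eta^5)$. Hence
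\begin{align*}
\delta^{-2}\int J(M)&=\alpha^2+\tfrac43\eta\delta\mu^2+2\rho\Big(1-\tfrac43\eta\tau\mu+\tfrac23\tau^2(1+\mu^2)\Big)+o(\eta^4)\\
&=1+\tfrac43\eta\delta\mu^2-\rho^2+o(\eta^4).
\end{align*}
For the symmetric bipodal graphon this quantity is $1+O(\delta^2)$. Since $C_0\to2$,
\begin{equation}\label{windowlow}
\frac{\psi-\psi_{sym}}{\delta^2\eta^4}\ge\frac89\left[\frac{\mu^4}{(1+\mu^2)^2}-3\xi\mu^2\right]-o(1),
\end{equation}
uniformly for bounded $\xi>0$. Taking $\mu=1$ proves the first statement of (iii). Optimizing over $\mu$, and using $\psi\ge\psi_{sym}$, gives the lower bound in~\eqref{scaling}.

{\em Reduction to one eigenvector.} Fix $\epsilon\in(0,1/10)$ and $\xi_0>0$. Suppose that $\delta\ge\xi_0\eta^3$, and that $g=e-M$ has densities $(e,e^3-\delta^3)$ and $S(g)\ge\psi_{sym}$. From here on, $o(1)$ refers to $\eta+\delta\to0$, uniformly in $g$. Constants may depend on $\epsilon$ and $\xi_0$.

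Let $p(m)=p_0+p_1m+p_2m^2+\kappa m^3$ be the cubic tangent to $J$ at $\pm\delta$. Comparing even and odd parts,
\begin{equation*}
p_2=\sum_{j\text{ even}}\tfrac j2d_j\delta^{j-2}\ge1,\qquad\kappa=\sum_{j\text{ odd}}\tfrac{j-1}2d_j\delta^{j-3}=(\tfrac43+o(1))\eta.
\end{equation*}
Put $k=\frac83e(1-e)=\frac23+o(1)$. Since $J''''\ge24k$, the Hermite remainder formula gives $J(m)\ge p(m)+k(m^2-\delta^2)^2$. Recall that $\int M=0$ and $\|M\|^2\ge T(M)^{2/3}\ge\delta^2$. Therefore
\begin{equation}\label{calE}
0\ge\frac{\psi_{sym}-S(g)}{C_0}\ge\mathcal E:=\|M\|^2-\delta^2+\kappa\int M^3+k\int(M^2-\delta^2)^2.
\end{equation}
Let $\rho_0=\kappa^2/(4k)=(\frac23+o(1))\eta^2$. Writing $\int M^3=\int M(M^2-\delta^2)$ and completing the square, we get $(1-\rho_0)\|M\|^2\le\delta^2$.

Let $M_0=\Pi M\Pi$, with $\Pi$ as in the proof of Theorem~\ref{var}. Since $\|M_0\|\le e$, \eqref{basic} gives
\begin{equation*}
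\delta^3=\tr M_0^3+3\ip{M1}{M_0M1}-3e\|M1\|^2\le\tr M_0^3.
\end{equation*}
Let $\lambda$ be the largest eigenvalue of $M_0$, and $f$ a unit eigenvector, so that $\int f=0$. Put $E=M-\lambda f\otimes f$. From $\delta^3\le\lambda\|M\|^2$ we get $\lambda=(1+o(1))\delta$ and $\|E\|^2=\|M\|^2-\lambda^2=o(\delta^2)$. From $\delta^3\le\lambda^3+\|E\|^3$ we get $\delta^2-\lambda^2\le\|E\|^3/\delta$. Thus
\begin{equation*}
\|M\|^2-\delta^2\ge(1-o(1))\|E\|^2.
\end{equation*}
Define
\begin{align*}
\Psi(m)&=\kappa(m^3-3\delta^2m)+k(m^2-\delta^2)^2,\\
V(s)&=3\kappa\delta^2s+\min_{|m|\le1}\big[\Psi(m)+(1-\epsilon)(m-s)^2\big].
\end{align*}
Both $M$ and $f$ have mean zero, so
\begin{equation}\label{EV}
\mathcal E\ge\frac\epsilon2\|E\|^2+\int V(\lambda f\otimes f).
\end{equation}

{\em Bounds on $V$.} There are constants $s_0,\theta_1>0$ and $K\ge1$ such that
\begin{align}
V(s)&\ge\kappa s^3+(1-\epsilon)k(s^2-\delta^2)^2,&&|s|\le s_0,\label{V1}\\
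V(s)&\ge\theta_1s^2,&&|s|\ge s_0,\label{V2}\\
V(s)&\ge(1-2\epsilon)s^2,&&|s|\ge K^2.\label{V3}
\end{align}
To see~\eqref{V1}, note that $\Psi''\ge-1/2$ on $[-1,1]$. So for $|s|\le1$ the minimum defining $V$ is at least $\Psi(s)-\Psi'(s)^2$, where $\Psi'(s)=(s^2-\delta^2)(3\kappa+4ks)$. The other two bounds hold because $\Psi(m)\to\frac23m^4$ uniformly on $[-1,1]$. From~\eqref{V1} and~\eqref{V2} we get, for some $\theta_2>0$,
\begin{align}
V(s)&\ge\kappa s^3+\theta_2(s^2-\delta^2)^2,&&|s|\le K^2,\label{V4}\\
V(s)&\ge\theta_2s^2\min\{s^2,1\}-O(\eta^2+\delta^2)s^2,&&s\in\mathbb R.\label{V5}
\end{align}

{\em The gain from hubs.} Let $H=\{\lambda f^2>K^2\}$, let $L$ be its complement, and now put
\begin{equation*}
h=\int_Hf^2,\qquad\mu=\int_Lf^3.
\end{equation*}
By~\eqref{EV}, \eqref{V3} and~\eqref{V5}, $h=o(1)$. Hence $\int_Lf=-\int_Hf=o(1)$. For $y\in H$ put $\tau=\lambda f(y)$, so that $\tau^2\ge\lambda$, and define
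\begin{equation*}
w(y)=\tau^{-2}\int_LV(\tau f(x))\,dx.
\end{equation*}
Split~\eqref{EV} into blocks, using~\eqref{V4} on $L\times L$ and~\eqref{V3} on $H\times H$. This gives
\begin{equation}\label{blocks}
\mathcal E\ge\lambda^2\Big[\kappa\lambda\mu^2+(1-2\epsilon)h^2+2\int_Hf^2w\Big]+\mathcal R,
\end{equation}
where
\begin{equation*}
\mathcal R=\frac\epsilon2\|E\|^2+\theta_2\int_{L\times L}\big((\lambda f\otimes f)^2-\delta^2\big)^2.
\end{equation*}

The integral of $f^2$ over $L\cap\{|f|\ge1/2\}$ is at least $3/4-h\ge1/2$. Since $\delta^2=o(\min\{\tau^2,1\})$, \eqref{V5} gives
\begin{equation*}
w\ge\frac{\theta_2}{16}\min\{\tau^2,1\}-O(\eta^2).
\end{equation*}
This has two consequences. First, $w\ge0$ unless $\tau=O(\eta)$. Second, \eqref{blocks} and $\mathcal E\le0$ imply $\kappa\lambda\mu^2=O(\eta^4)$, so $\mu$ is bounded.

Suppose $\tau=O(\eta)$. As in Pearson's inequality between skewness and kurtosis, we use
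\begin{equation*}
f^4\ge\pi(f):=f^4-(f^2-\mu f-1)^2=2\mu f^3+(2-\mu^2)f^2-2\mu f-1.
\end{equation*}
For $x\in L$ and $s=\tau f(x)$ we claim that
\begin{equation*}
V(s)\ge\kappa s^3+(1-\epsilon)k\big(\tau^4\pi(f(x))-2\delta^2s^2\big).
\end{equation*}
For $|s|\le s_0$ this follows from~\eqref{V1}. For $|s|\ge s_0$, note that $|s|\le|\tau|K\lambda^{-1/2}=O(\eta^{-1/2})$. The right side is then $o(s^2)$, and~\eqref{V2} applies. Now integrate over $L$, using $\int_L\pi(f)\ge1+\mu^2-o(1)$ and $\delta^2=o(\tau^2)$:
\begin{equation*}
w\ge\kappa\tau\mu+(1-2\epsilon)k\tau^2(1+\mu^2)\ge-\frac{\rho_0}{1-2\epsilon}\,\frac{\mu^2}{1+\mu^2}.
\end{equation*}
The last bound therefore holds on all of $H$, and~\eqref{blocks} becomes
\begin{equation}\label{master}
0\ge\mathcal E\ge\lambda^2\left[\kappa\lambda\mu^2+(1-2\epsilon)h^2-\frac{2\rho_0h}{1-2\epsilon}\,\frac{\mu^2}{1+\mu^2}\right]+\mathcal R.
\end{equation}

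{\em Location of the transition.} If $\mu=0$, then~\eqref{master} forces $h=0$ and $\mathcal R=0$. So $M=\lambda f\otimes f$ and $|M|=\delta$ almost everywhere, and $g$ is symmetric bipodal.

Suppose that $g$ is not symmetric bipodal. Then $\mu\ne0$, and~\eqref{master} gives
\begin{equation}\label{hlow}
h\ge(1-2\epsilon)\frac{\kappa\lambda}{2\rho_0}.
\end{equation}
Minimizing over $h$ in~\eqref{master} also gives
\begin{equation}\label{final}
0\ge\frac{\mathcal E}{\lambda^2}\ge\kappa\lambda\mu^2-\frac{\rho_0^2}{(1-2\epsilon)^3}\,\frac{\mu^4}{(1+\mu^2)^2}.
\end{equation}
Since $\mu^2/(1+\mu^2)^2\le1/4$, it follows that $4\kappa\lambda\le(1-2\epsilon)^{-3}\rho_0^2$, that is,
\begin{equation}\label{deltabound}
\delta\le\big((1-2\epsilon)^{-3}+o(1)\big)\frac{\eta^3}{12}.
\end{equation}
As $\epsilon$ and $\xi_0$ are arbitrary, \eqref{calE} and~\eqref{final} give the upper bound in~\eqref{scaling}. This completes (iii).

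Define $\delta_c$ as the supremum of those $\delta\le\delta_0$ at which some optimizer is not symmetric bipodal. Then (i) holds by definition. Theorem~\ref{NRS} and compactness show that $\delta_c\to0$ as $\eta\to0$. So~\eqref{deltabound} applies, and with (iii) it gives $\delta_c=(\frac1{12}+o(1))\eta^3$.

{\em Discontinuity.} Fix $\epsilon=1/20$, $\xi_0=1/24$ and a small $\eta$. Take optimizers $g_j$ at $\delta_j\to\delta_c$ that are not symmetric bipodal. After relabeling, a subsequence converges in the cut norm to a graphon $g$ with densities $(e,e^3-\delta_c^3)$ and $S(g)\ge\psi_{sym}$.

If (ii) fails, then $\psi=\psi_{sym}$ at $\delta_c$. So $g$ is an optimizer, and hence symmetric bipodal. Since $S''\le-4$,
\begin{equation*}
2\|g_j-g\|^2\le S(g)-S(g_j)+\int S'(g)(g_j-g).
\end{equation*}
The integral tends to zero because $S'(g)$ is a bounded step function. Also $S(g_j)\ge\psi_{sym}(e,e^3-\delta_j^3)\to S(g)$. Thus $g_j\to g$ in $L^2$. The eigenvectors $f_j$ then converge in $L^2$, up to sign, to a function with values $\pm1$. Since $|f_j|>2$ on the corresponding sets $H_j$, we get $h_j\to0$. This contradicts~\eqref{hlow}.
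\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} D. Aristoff and L. Zhu, Asymptotic structure and singularities in constrained directed graphs, {\em Stochastic Process. Appl.} 125 (2015), 4154--4177.

\bibitem{AGH} F. Augeri, A. Guionnet and J. Husson, Large deviations for the largest eigenvalue of sub-Gaussian matrices, {\em Comm. Math. Phys.} 383 (2021), 997--1050.

\bibitem{CV} S. Chatterjee and S. R. S. Varadhan, The large deviation principle for the Erd\H{o}s--R\'enyi random graph, {\em European J. Combin.} 32 (2011), 1000--1017.

\bibitem{DS} W. DiCarlo and L. Sadun, Tripodal structure in undersaturated random graphs, arXiv:2508.16797.

\bibitem{Hoeffding} W. Hoeffding, Probability inequalities for sums of bounded random variables, {\em J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{HL} D. Huang and S. Li, The lower tail of triangle counts in sparse random graphs, arXiv:2610.32879.

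\bibitem{KRRSstar} R. Kenyon, C. Radin, K. Ren and L. Sadun, Multipodal structure and phase transitions in large constrained graphs, {\em J. Stat. Phys.} 168 (2017), 233--258.

\bibitem{KRRSphases} R. Kenyon, C. Radin, K. Ren and L. Sadun, The phases of large networks with edge and triangle constraints, {\em J. Phys. A} 50 (2017), 435001.

\bibitem{KRRSover} R. Kenyon, C. Radin, K. Ren and L. Sadun, Bipodal structure in oversaturated random graphs, {\em Int. Math. Res. Not.} (2018), 1009--1044.

\bibitem{Lovasz} L. Lov\'asz, {\em Large Networks and Graph Limits}, American Mathematical Society, 2012.

\bibitem{LZ} E. Lubetzky and Y. Zhao, On the variational problem for upper tails in sparse random graphs, {\em Random Structures Algorithms} 50 (2017), 420--436.

\bibitem{NRSmod} J. Neeman, C. Radin and L. Sadun, Moderate deviations in cycle count, {\em Random Structures Algorithms} 63 (2023); arXiv:2101.08249.

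\bibitem{NRStyp} J. Neeman, C. Radin and L. Sadun, Typical large graphs with given edge and triangle densities, {\em Probab. Theory Related Fields} 186 (2023), 1167--1223.

\bibitem{NRSsym} J. Neeman, C. Radin and L. Sadun, Existence of a symmetric bipodal phase in the edge-triangle model, {\em J. Phys. A} 57 (2024), 095003; arXiv:2211.10498.

\bibitem{RRS} C. Radin, K. Ren and L. Sadun, The asymptotics of large constrained graphs, {\em J. Phys. A} 47 (2014), 175001.

\bibitem{RS1} C. Radin and L. Sadun, Phase transitions in a complex network, {\em J. Phys. A} 46 (2013), 305002.

\bibitem{RS2} C. Radin and L. Sadun, Singularities in the entropy of asymptotically large simple graphs, {\em J. Stat. Phys.} 158 (2015), 853--865.

\bibitem{RSext} C. Radin and L. Sadun, Emergence in graphs with near-extreme constraints, arXiv:2411.14556.

\end{thebibliography}

\end{document}
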